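\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{\varprojlim}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title[Continuity of homomorphisms, by linear algebra]%
{Continuity of homomorphisms on pro-nilpotent algebras, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an inverse limit of finite-dimensional algebras, not
necessarily associative, which lies in a separative variety and has a
dense finitely generated subalgebra.
Bergman proved that the powers of $A$ are open and that, when the
algebras in the inverse system are nilpotent, all homomorphisms from $A$
to finite-dimensional algebras are continuous.

A short proof of his theorem is given, using only elementary linear
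algebra.
It needs neither the theory of linear compactness, nor his rewriting
lemma for monomials, nor his earlier theorem on homomorphic images
of pro-nilpotent algebras.
An example shows that the finite-dimensional codomain cannot be
replaced by a linearly compact one.
\end{abstract}
\maketitle

\section{Background: From powers of an algebra to powers of a set of operators}\label{S.intro}

Serre showed that in a topologically finitely generated pro-$p$ group,
every subgroup of finite index is open
\cite[\S I.4.2, Exercises~5--6]{Serre}.
Bergman \cite[Theorem~11]{cont} found a counterpart for algebras over a
field, restated as Theorem~\ref{T.main} below.
It holds in the varieties he calls {\em separative}, among which are
those of associative algebras, Lie algebras and, in characteristic
not~$2$, Jordan algebras \cite[\S5]{cont}.
Without some condition on the variety it is false
\cite[Example~16]{cont}.

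The original proof, the only one I know of, has three ingredients.
The first is a lemma on rewriting monomials \cite[Lemma~9]{cont}, which
describes each power $S_{(n)}$ of a dense finitely generated subalgebra
$S\subseteq A$ as a finite sum of images of linear maps.
The second is the theory of linearly compact spaces \cite[\S2]{cont},
by which the power $A_{(n)}$ is identified with the closure of $S_{(n)}$
and then shown to be open.
The third is the main result of a separate paper
\cite[Theorem~10(iii)]{pro-np}, that finite-dimensional homomorphic
images of pro-nilpotent algebras are nilpotent.
That result is obtained from Jacobson radical algebras of operators,
together with a comparison of two notions of nilpotence.

The observation behind the present note is that one need not describe
$S_{(n)}$ or $A_{(n)}$ at all.
Separativity directly gives a finite set $F$ of operators with
\begin{equation}\label{d.key}
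S\ =\ G+FS,
\end{equation}
where $G$ is the span of the generators.
Substituting this equation into itself shows that the subspaces $F^nA$
are open (Lemma~\ref{L.open}).
All three parts of the theorem then follow, because each ideal that
has to be proved open contains one of these subspaces.
For $A_{(n)}$ this is evident, and for the kernel of a homomorphism to
a finite-dimensional algebra it takes a few lines (Lemma~\ref{L.nak}).

The individual devices have earlier sources.
The operators making up $F$ are among those used in
\cite[\S4]{cont}.
Lemma~\ref{L.open} rests on the classical duality of
\cite[Chapter~II]{Lefschetz}, and is a variant of the fact, familiar
from the work of Heyneman and Radford on coalgebras, that finitely
generated ideals of a dual algebra are closed
(see \cite{HR} and the preliminaries of \cite{Iovanov}).
Lemma~\ref{L.nak} is a form of Nakayama's lemma.
Its central idea, that surjectivity of an operator $1-T$ passes to
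a finite-dimensional quotient and there forces injectivity, is
Bergman's \cite[Lemma~8 and Theorem~10]{pro-np}.
What is contributed here is the reduction of the whole theorem to these
two statements about $F^nA$.
Both are proved in full, and \S\S\ref{S.lin}--\ref{S.main} depend on
none of the works just cited.

\section{Two lemmas on inverse limits of vector spaces}\label{S.lin}

We fix a field $k$.
If $F$ is a set of linear operators on a vector space and $X$ is a
subspace, we write $FX=\sum_{f\in F}f(X)$.
The set of composites of $n$ members of $F$ is denoted by $F^n$.

Throughout this section, $A=\lm A_i$ is the limit of an inversely
directed system of finite-dimensional vector spaces, with projections
$\pi_i:A\to A_i$.
We may and do replace each $A_i$ by $\pi_i(A)$, so that the $\pi_i$
are surjective.
(For algebras, this preserves nilpotence of the $A_i$.)
In the inverse limit topology, a subspace is open if and only if it
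contains some $\ker\pi_i$, and a linear map to a discrete space is
continuous if and only if its kernel is open.

The space $A'$ of continuous linear functionals $A\to k$ is therefore
the directed union of the dual spaces $A_i^*$.
A linear functional on $A'$ is thus a compatible family of elements
of the spaces $A_i^{**}=A_i$.
In other words,
\begin{equation}\label{d.dual}
\text{every linear functional on $A'$ is evaluation at a unique
element of $A$.}
\end{equation}

\begin{lemma}\label{L.open}
Let $F=\{f_1,\dots,f_m\}$ be a finite set of continuous linear
operators on $A$.
If $C+FA$ is dense in $A$ for some finite-dimensional subspace $C$,
then $FA$ is open.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the linear map
\[
\Phi:A'\to(A')^m,\qquad
\lambda\mapsto(\lambda f_1,\dots,\lambda f_m).
\]
A member of $K$ that vanishes on $C$ vanishes on the dense subspace
$C+FA$, and so is zero.
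Hence $K$ is finite-dimensional, and
$U=\bigcap_{\lambda\in K}\ker\lambda$ is open.

If $a\in U$, then the functional $\lambda\mapsto\lambda(a)$ on $A'$
vanishes on $\ker\Phi$, so it is the composite of $\Phi$ with a linear
functional on $(A')^m$.
By~(\ref{d.dual}), this means that there are $a_1,\dots,a_m\in A$ with
$\lambda(a)=\sum_j\lambda(f_j(a_j))$ for all $\lambda\in A'$.
So $a=\sum_j f_j(a_j)$.
Thus $FA$ contains the open subspace $U$.
\end{proof}

\begin{lemma}\label{L.nak}
Let $F$ be a set of linear operators on $A$, and call a subspace
$J\subseteq A$ {\em invariant} if $FJ\subseteq J$.
Suppose that each $\ker\pi_i$ is invariant and contains $F^nA$ for
some $n$ depending on $i$.
Then every invariant subspace $J$ of finite codimension contains some
$F^nA$.
\end{lemma}

\begin{proof}
The members of $F$ act on the finite-dimensional space $Q=A/J$, and
the chain $Q\supseteq FQ\supseteq F^2Q\supseteq\cdots$ stabilizes, say
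at $N=F^nQ$.
We must show that $N=0$.
If not, let $b\in Q^s$ be a column whose entries form a basis of $N$.
Since $N=FN$, we have $b=Tb$ for some $s\times s$ matrix $T$ whose
entries are linear combinations of members of $F$.

By hypothesis, $T$ acts nilpotently on each $A_i^s$.
So for every $a\in A^s$, the series $a+Ta+T^2a+\cdots$ is a finite sum
in each $A_i^s$, and defines an element of $A^s$ which $1-T$ sends
to $a$.
Hence $1-T$ is surjective on $A^s$, and so on its quotient $Q^s$.
As $Q^s$ is finite-dimensional, $1-T$ is also injective there.
But $(1-T)\,b=0$ and $b\neq 0$, a contradiction.
\end{proof}

\section{Nilpotent algebras and separative varieties}\label{S.sep}

Algebras over $k$ are not assumed associative or unital.
The powers of an algebra $A$ are the subspaces
\[
A_{(1)}=A,\qquad
A_{(n)}=\sum_{p+q=n,\ \,p,q\geq 1}A_{(p)}A_{(q)}\quad(n>1),
\]
where a product of subspaces means the span of the products of their
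elements.
One calls $A$ {\em nilpotent} if some $A_{(n)}$ is zero.
The powers form a descending chain: if $p+q>2$, one of the two indices
can be lowered by $1$, and by induction this can only enlarge
$A_{(p)}A_{(q)}$.
Hence
\begin{equation}\label{d.shift}
A\,A_{(n)}+A_{(n)}A\ \subseteq\ A_{(n+1)}\ \subseteq\ A_{(n)}.
\end{equation}

A {\em monomial} is a bracketed product of indeterminates, and its
{\em length} is the number of letters in it, counting repetitions.
Its {\em submonomials} are itself and, if it is a product $w'w''$, the
submonomials of $w'$ and of $w''$.
The following combines Definitions~8 and~10 of~\cite{cont}.

\begin{definition}\label{D.sep}
A monomial $w$ is {\em $[1,1{+}d\,]$-separating} if it has a
submonomial shorter than $w$ by at least $1$ and at most $1+d$.
A variety $\V$ of $k$-algebras is {\em separative} if, for some
$d\geq 0$, the homogeneous identities of $\V$ equate each monomial of
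length $>1$ with a linear combination of $[1,1{+}d\,]$-separating
monomials.
\end{definition}

If $S$ is an associative or Lie algebra, then~(\ref{d.key}) holds with
$F$ the set of right multiplications by the generators.
Separativity says just enough to supply such an $F$ in general.

\begin{lemma}\label{L.F}
Let $A$ be an algebra in a separative variety, let $S$ be the
subalgebra generated by $g_1,\dots,g_r\in A$, and let $G$ be the span
of these elements.
Then $S=G+FS$ for some finite set $F$ of operators on $A$, each a
composite of one or more left or right multiplications by elements
of~$S$.
\end{lemma}

\begin{proof}
Take $d$ as in Definition~\ref{D.sep}.
Let $F$ consist of the maps $a\mapsto u(g_1,\dots,g_r,a)$, where $u$
runs over the finitely many monomials in $x_1,\dots,x_r,y$ of lengths
$2,\dots,d+2$ that contain $y$ exactly once.
Reading $u$ outward from $y$, we see that each such map is a composite
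of the required kind.
In particular, $FS\subseteq S$.

By separativity, $S$ is spanned by $G$ and the values at
$g_1,\dots,g_r$ of the $[1,1{+}d\,]$-separating monomials in
$x_1,\dots,x_r$.
Each such monomial has the form $u(x_1,\dots,x_r,w')$, with $u$ as above
and $w'$ a submonomial, so its value lies in $FS$.
\end{proof}

\section{The main theorem}\label{S.main}

In the statement below, $A$ has the inverse limit topology and $B$ is
discrete.

\begin{theorem}[Bergman {\cite[Theorem~11]{cont}}]\label{T.main}
Let $A=\lm A_i$ be an inverse limit of finite-dimensional
$k$-algebras.
Assume that $A$ belongs to a separative variety and contains a dense
finitely generated subalgebra $S$.
Then
\vspace{.2em}

\textup{(i)}~ $A_{(n)}$ is open for every $n\geq 1$.
\vspace{.2em}

\textup{(ii)}~ Every homomorphism from $A$ to a nilpotent algebra $B$
is continuous.
\vspace{.2em}

\textup{(iii)}~ If each $A_i$ is nilpotent, then every homomorphism
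from $A$ to a finite-dimensional algebra $B$ is continuous.
\end{theorem}

\begin{proof}
Take $G$ and $F$ as in Lemma~\ref{L.F}.
Being composites of multiplications, the members of $F$ carry every
ideal of $A$ into itself.
In particular they preserve each $\ker\pi_i$, and so are continuous.
By~(\ref{d.shift}) they carry each $A_{(n)}$ into $A_{(n+1)}$, whence
\begin{equation}\label{d.incl}
F^nA\ \subseteq\ A_{(n+1)}\ \subseteq\ A_{(n)}.
\end{equation}
Substituting $S=G+FS$ into itself repeatedly, we get
\[
S\ =\ (G+FG+\dots+F^{n-1}G)+F^nS.
\]
The subspace in parentheses is finite-dimensional and $S$ is dense.
So Lemma~\ref{L.open}, applied to the finite set $F^n$, shows that
\begin{equation}\label{d.open}
F^nA\ \text{ is open for every }n\geq 1.
\end{equation}

(i): This follows from~(\ref{d.incl}) and~(\ref{d.open}).

(ii): If $B_{(n)}=0$, the kernel contains $A_{(n)}$, and so is open.

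(iii): As $A_i$ is nilpotent, the ideal $\ker\pi_i$ contains some
$A_{(n)}$, hence $F^nA$.
So the hypothesis of Lemma~\ref{L.nak} holds.
The kernel of a homomorphism to a finite-dimensional algebra is an
ideal of finite codimension, so by that lemma it contains some $F^nA$.
By~(\ref{d.open}), it is open.
\end{proof}

{\em Remark:}
As is noted in \cite[\S4]{cont}, finite-dimensionality of the $A_i$
need not be assumed in~(iii).
Indeed, $\pi_i(A)=\pi_i(S)$ is finitely generated and nilpotent, hence
finite-dimensional.

\section{An extension and a counterexample}\label{S.ceg}

This section is not needed for the theorem.
A {\em linearly compact algebra} is an algebra with continuous
multiplication which, as a topological vector space, is an inverse limit
of finite-dimensional discrete spaces.
In \cite[Question~22]{cont}, Bergman asks whether such an algebra can
take the place of an inverse limit of finite-dimensional algebras,
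either as the domain in~(ii), or as the codomain in~(iii).
(There the codomains are allowed to be inverse limits of algebras $B$
as in the theorem; this adds nothing, since continuity can be tested
after composing with each projection.)

For the domain the answer is yes.
The proof of~(i) and~(ii) above used the fact that the $\ker\pi_i$ are
ideals only to see that the members of $F$ are continuous, and that
holds in any topological algebra.

For the codomain the answer is no.
The reason is that in infinite dimensions, a surjective operator $1-T$
need not be injective.

\begin{example}\label{E.shift}
Over any field, there is a discontinuous homomorphism $A\to B$ of Lie
algebras such that $A$ satisfies the hypotheses of
Theorem~\ref{T.main}\textup{(iii)} and $B$ is linearly compact.
\end{example}

\begin{proof}
Let $A=kx\oplus k[[t]]$, with $k[[t]]$ abelian and $[x,p]=tp$ for
$p\in k[[t]]$.
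This is the inverse limit of the finite-dimensional nilpotent Lie
algebras $A/t^ik[[t]]$, and $x$ and $1$ generate the dense subalgebra
$kx\oplus k[t]$.

Let $M=k^{\mathbb N}$, with the product topology, and let $D$ be the
shift $(c_0,c_1,\dots)\mapsto(c_1,c_2,\dots)$.
Let $B=ky\oplus M$, with $M$ abelian and $[y,c]=Dc$ for $c\in M$.
This is a linearly compact Lie algebra.

Make $M$ a $k[t]$-module by letting $t$ act as $D$.
For every nonzero polynomial $q$ and every $c'\in M$, the equation
$q(D)\,c=c'$ can be solved recursively.
So $M$ is divisible, hence injective over the principal ideal domain
$k[t]$.
There is therefore a $k[t]$-linear map $h:k[[t]]\to M$ taking $1$ to
$e=(1,1,\dots)$.
The map $\alpha x+p\mapsto\alpha y+h(p)$ $(\alpha\in k)$ is a Lie
homomorphism $A\to B$.
It is discontinuous, since $t^n\to 0$ in $A$, while
$h(t^n)=D^ne=e$ for all $n$.
\end{proof}

\begin{thebliography}{9}

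\bibitem{pro-np}
G.\,M.\,Bergman,
{\em Homomorphic images of pro-nilpotent algebras},
Illinois J. Math. {\bf 55} (2011), 719--748; arXiv:0912.0020.

\bibitem{cont}
G.\,M.\,Bergman,
{\em Continuity of homomorphisms on pro-nilpotent algebras},
Illinois J. Math. {\bf 55} (2011), 749--770; arXiv:1007.0223.
(Results in this paper and the preceding one are numbered as in the
arXiv versions.)

\bibitem{HR}
R.\,G.\,Heyneman and D.\,E.\,Radford,
{\em Reflexivity and coalgebras of finite type},
J. Algebra {\bf 28} (1974), 215--246.

\bibitem{Iovanov}
M.\,C.\,Iovanov,
{\em On extensions of rational modules},
arXiv:1110.2511.

\bibitem{Lefschetz}
S.\,Lefschetz,
{\em Algebraic Topology},
Amer. Math. Soc. Colloq. Publ., vol.~27, 1942.

\bibitem{Serre}
J.-P.\,Serre,
{\em Galois Cohomology},
Springer, 1997.

\end{thebibliography}

\end{document}
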